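\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\epsilon}
\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\vu}{\vec u}
\newcommand{\vv}{\vec v}
\newcommand{\vU}{\vec U}
\newcommand{\vV}{\vec V}
\newcommand{\vp}{\vec\varphi}
\newcommand{\vre}{\vr_\ep}
\newcommand{\vte}{\vt_\ep}
\newcommand{\vue}{\vu_\ep}
\newcommand{\tS}{\mathbb S}
\newcommand{\tD}{\mathbb D}
\newcommand{\Ge}{\nabla_\ep}
\newcommand{\Gh}{\nabla_h}
\newcommand{\cW}{\mathcal W}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\av}[1]{\langle #1\rangle}
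\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{The global thin-layer limit of the rotating Navier--Stokes--Fourier--Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a rotating, self-gravitating, viscous and heat conducting gas in the layer $\omega\times(0,\ep)$. For every adiabatic exponent $\gamma>\frac32$ we identify the limit of weak solutions as $\ep\to0$, for large data and on arbitrary time intervals, with no regularity assumption on the limit. The limit solves a closed planar system for the velocity, the temperature and the distribution of the density. This system reduces to the 2-D Navier--Stokes--Fourier--Poisson system, with strongly convergent densities, if and only if the initial densities converge strongly to a function of the horizontal variables. On the life span of a strong planar solution we prove, for $\gamma>\frac43$, that the relative entropy is $O(\ep^2)$ if it is so initially, and that this rate is optimal. The vertical component of the external gravity need not vanish.
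\end{abstract}

\section{Introduction}

Accretion disks are much wider than they are thick, and their dynamics is often computed from two-dimensional equations. The flows of interest are far from equilibrium and last for many revolutions. One would therefore like to justify the planar equations for large data and long times, where the regularity of their solutions is unknown.

Let $\omega\subset\R^2$ be a smooth bounded domain. In $\Omega_\ep=\omega\times(0,\ep)$ the density $\vr$, velocity $\vu$ and temperature $\vt$ obey
\begin{gather}
\partial_t\vr+\Div(\vr\vu)=0,\label{i1}\\
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\vr\,\vec\chi\times\vu+\nabla p=\Div\tS+\vr\nabla\Phi,\label{i2}\\
\partial_t(\vr s)+\Div(\vr s\vu)+\Div\frac{\vec q}{\vt}=\frac1\vt\Big(\tS:\nabla\vu-\frac{\vec q\cdot\nabla\vt}{\vt}\Big).\label{i3}
\end{gather}
Here $\vec\chi=\chi\vec e_3$ describes the rotation, $\vec q=-\kappa(\vt)\nabla\vt$, and
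\[
\tS(\vt,\nabla\vu)=\mu(\vt)\Big(\nabla\vu+\nabla\vu^T-\frac23\Div\vu\,\mathbb I\Big)+\eta(\vt)\Div\vu\,\mathbb I .
\]
The potential is
\begin{equation}\label{i4}
\Phi(t,z)=\frac\lambda\ep\int_{\Omega_\ep}\frac{\vr(t,y)}{|z-y|}\,dy+F(z),\qquad
F(z)=G\int_{\R^3}\frac{g(y)}{|z-y|}\,dy+|\vec\chi\times z|^2 ,
\end{equation}
where $\lambda\ge0$ and $g$ is the density of the external masses. The gas sticks to the lateral wall and slips freely along the top and the bottom. The whole boundary is thermally insulated.

This problem was studied by Ducomet, Caggio, Ne\v casov\'a and Pokorn\'y \cite{DCNP}. They showed that weak solutions with well-prepared data converge to a strong planar solution for as long as the latter exists. They treat two regimes. In the self-gravitating one ($\lambda=G$, $g=0$, Froude number $\sqrt\ep$) they need $\gamma\ge\frac{12}5$, which excludes the monatomic gas. In the other one ($\lambda=0$, Froude number $1$) they need $\gamma>\frac32$ and
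\begin{equation}\label{sym}
\partial_3F(\cdot,0)=0\quad\text{in }\omega .
\end{equation}
No rate of convergence is established.

Their tool is the relative entropy inequality of Feireisl and Novotn\'y \cite{FN}. Inequalities of this kind were applied to thin domains in \cite{BFN,MN}, and later in \cite{BKM,DNPR,Li,CDNS,CM}. This method requires a regular solution of the target system. Compactness arguments were used by Vod\'ak \cite{V} for barotropic flow in thin channels, and by Andr\'a\v sik and Vod\'ak \cite{AV} for nonlinearly viscous fluids. We know of no result on the planar limit of \eqref{i1}--\eqref{i3} beyond the life span of a strong solution, even without gravity and rotation.

We prove two theorems. Theorem \ref{T1} dispenses with the strong solution. It holds on any time interval, for large and ill-prepared data which may contain vacuum, and for all $\gamma>\frac32$. It also gives a necessary and sufficient condition for the limit to reduce to the usual planar model. Theorem \ref{T2} gives the optimal rate when a strong solution exists. Both theorems allow the two kinds of gravity to act together, and neither assumes \eqref{sym}.

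The main idea for Theorem \ref{T1} is to reflect the solution about $1/\ep$ times across the slip boundary. Reflection at a flat slip wall is classical \cite{Eb}. Here it turns dimension reduction into a compactness problem on a \emph{fixed} three-dimensional domain, where we can use the methods of Lions, Feireisl and Novotn\'y \cite{L,FNP,FEINOV}. For barotropic fluids on fixed domains, kinetic equations for density oscillations go back to \cite{Se,L,H,PS}; see the survey \cite{Tz}. The necessity of strongly convergent initial densities in that setting is noted in \cite[Remark 5.9]{L}. A covariance form of Feireisl's oscillation estimate, close to the one in Section \ref{dens}, appears in \cite{LZ}.

The self-gravitational field of a thin layer is no more integrable than the density, uniformly in $\ep$. We get around this by symmetrizing the force, as Delort \cite{De} did for vortex sheets. For Theorem \ref{T2} we also modulate the potential energy, as in \cite{Sf,ACC}.

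Section \ref{m} contains the hypotheses and the results. Section \ref{gr} treats the gravitational terms and the uniform bounds, and Theorem \ref{T1} is proved in Section \ref{p1}. Section \ref{rei} is devoted to the relative entropy inequality, and Theorem \ref{T2} is proved in Section \ref{p2}.

\section{Hypotheses and the target system}\label{m}

\subsection{Constitutive relations}

We keep the equations of state of \cite{DCNP}. With $a>0$ and $Z=\vr\vt^{-1/(\gamma-1)}$,
\[
p=\vt^{\frac\gamma{\gamma-1}}P(Z)+\frac a3\vt^4,\quad
\vr e=\frac{\vt^{\frac\gamma{\gamma-1}}P(Z)}{\gamma-1}+a\vt^4,\quad
\vr s=\vr M(Z)+\frac{4a}3\vt^3 .
\]
Here $P\in C^1([0,\infty))\cap C^2((0,\infty))$, $P(0)=0$, $P'>0$ on $[0,\infty)$, and
\begin{gather*}
0<\frac{\gamma P(Z)-ZP'(Z)}{Z}\le C,\qquad \lim_{Z\to\infty}\frac{P(Z)}{Z^\gamma}=p_\infty>0,\\
M'(Z)=-\frac{\gamma P(Z)-ZP'(Z)}{(\gamma-1)Z^2},\qquad \lim_{Z\to\infty}M(Z)=0 .
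\end{gather*}
These hypotheses give $p_\infty Z^\gamma\le P\le p_\infty Z^\gamma+CZ$, $P'\ge c(1+Z^{\gamma-1})$ and $0\le M\le C(1+\log^+(1/Z))$. We always assume $\gamma>\frac43$. Then
\begin{gather}
c(\vr^\gamma+\vt^4)\le p,\ \vr e\le C(1+\vr^\gamma+\vt^4),\qquad
0\le\vr s\le C(1+\vr^\gamma+\vt^4)^{3/4},\label{th1}\\
\partial_\vr p\ge c(\vt+\vr^{\gamma-1}),\qquad \partial_\vt(\vr s)>0,\qquad \partial_\vt p=-\vr^2\partial_\vr s .\label{th2}
\end{gather}
The coefficients $\mu,\eta,\kappa\in C^1((0,\infty))$ need only satisfy
\begin{equation}\label{tr}
c\le\frac{\mu(\vt)}{1+\vt}\le C,\qquad 0\le\frac{\eta(\vt)}{1+\vt}\le C,\qquad c\le\frac{\kappa(\vt)}{1+\vt^3}\le C .
\end{equation}
We put $\Lambda=\frac43\mu+\eta$, $\gamma'=\frac\gamma{\gamma-1}$ and $m=\min\{\gamma,2\}$.

\subsection{Scaling}

We rescale the layer to $\Omega=\omega\times(0,1)$ and write
\begin{gather*}
Q=(0,T)\times\Omega,\qquad Q_h=(0,T)\times\omega,\qquad \Ge=(\Gh,\ep^{-1}\partial_3),\qquad \Div_\ep=\Ge\cdot{},\\
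\iota_\ep x=(x_h,\ep x_3),\qquad |x|_\ep=|\iota_\ep x|,\qquad F_\ep=F\circ\iota_\ep,\qquad \widehat f=\int_0^1f\,dx_3 .
\end{gather*}
Functions on $\omega$ are regarded as functions on $\Omega$, and $\|\cdot\|_q$ is the norm of $L^q(\Omega)$. The rescaled potential is $\lambda K_\ep\vr+F_\ep$, where
\[
K_\ep f(x)=\int_\Omega\frac{f(y)}{|x-y|_\ep}\,dy .
\]
We also define
\begin{gather*}
\cW_\ep[f]=\frac12\int_\Omega fK_\ep f,\\
\cG_\ep[f;\vp]=-\frac12\int_\Omega\int_\Omega f(x)f(y)\,\frac{\iota_\ep(x-y)\cdot(\vp(x)-\vp(y))}{|x-y|_\ep^3}\,dx\,dy .
\end{gather*}
Thus $\cG_\ep[f;\vp]$ is the symmetrized form of $\int_\Omega f\,\Ge K_\ep f\cdot\vp$. For functions of $x_h$ the definitions of $K_\ep$, $\cW_\ep$, $\cG_\ep$ also make sense when $\ep=0$, and $F_0=F(\cdot,0)$.

We do not use the particular form of $F$. We assume only that, for some $\ep_0\in(0,\frac18]$ and an exponent $q$ specified later,
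\begin{equation}\label{F}
z_3\mapsto(F,\nabla F)(\cdot,z_3)\quad\text{belongs to }C([0,\ep_0];L^q(\omega)).
\end{equation}
Throughout, $\ep\le\ep_0$.

\subsection{Weak formulation}

Let $W^{1,2}_{0,n}$ be the space of $\vv\in W^{1,2}(\Omega;\R^3)$ with $\vv=0$ on $\partial\omega\times(0,1)$ and $v_3=0$ on $\omega\times\{0,1\}$. We call $b\in C^\infty([0,\infty))$ \emph{admissible} if it is affine for large arguments, and we write $B(\sigma)=\sigma b'(\sigma)-b(\sigma)$. The function $B$ is admissible and bounded.

\begin{Definition}\label{D1}
A \emph{weak solution} is a triple with $\vr\ge0$, $\vt>0$ a.e.,
\begin{gather*}
\vr\in C_{\rm weak}([0,T];L^\gamma),\qquad \vr\vu\in C_{\rm weak}([0,T];L^{\frac{2\gamma}{\gamma+1}}),\\
\vu\in L^2(0,T;W^{1,2}_{0,n}),\qquad \vt\in L^\infty(0,T;L^4)\cap L^2(0,T;W^{1,2}),
\end{gather*}
which satisfies the following relations, with test functions in $C_c^\infty([0,T)\times\overline\Omega)$. For every admissible $b$,
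\begin{equation}\label{w1}
\int_Q\Big(b(\vr)(\partial_t\varphi+\vu\cdot\Ge\varphi)-B(\vr)\Div_\ep\vu\,\varphi\Big)=-\int_\Omega b(\vr_{0,\ep})\varphi(0).
\end{equation}
For $\vp(t)\in W^{1,2}_{0,n}$,
\begin{multline}\label{w2}
\int_Q\Big(\vr\vu\cdot\partial_t\vp+(\vr\vu\otimes\vu+p\mathbb I-\tS):\Ge\vp+\vr(\Ge F_\ep-\vec\chi\times\vu)\cdot\vp\Big)\\
+\lambda\int_0^T\cG_\ep[\vr;\vp]\,dt=-\int_\Omega\vr_{0,\ep}\vu_{0,\ep}\cdot\vp(0).
\end{multline}
For $\varphi\ge0$,
\begin{multline}\label{w3}
\int_Q\Big(\vr s(\partial_t\varphi+\vu\cdot\Ge\varphi)-\frac{\kappa(\vt)}\vt\Ge\vt\cdot\Ge\varphi\Big)\\
+\int_Q\Big(\frac{\tS:\Ge\vu}\vt+\frac{\kappa(\vt)|\Ge\vt|^2}{\vt^2}\Big)\varphi\le-\int_\Omega(\vr s)_{0,\ep}\,\varphi(0).
\end{multline}
For a.e. $t$,
\begin{equation}\label{w4}
\int_\Omega\Big(\frac12\vr|\vu|^2+\vr e-\vr F_\ep\Big)(t)-\lambda\cW_\ep[\vr(t)]=E_{0,\ep}.
\end{equation}
Here $\tS=\tS(\vt,\Ge\vu)$, and $(\vr s)_{0,\ep}$, $E_{0,\ep}$ are the entropy density and total energy of the data $(\vr_{0,\ep},\vu_{0,\ep},\vt_{0,\ep})$.
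\end{Definition}

In \cite{DCNP} the energy balance contains the work of the forces in place of the potential energy. The two forms agree, by the continuity equation, in the range considered there: $\gamma>\frac32$ without self-gravitation and $\gamma>\frac{12}7$ with it. The form \eqref{w4} does not need the second restriction. For the existence theory at fixed $\ep$ we refer to \cite[Chapter 3]{FEINOV}, \cite[Proposition 2.1]{DCNP} and, for a self-gravitating gas with $\gamma=\frac53$, to \cite{DF}. We do not revisit it: our theorems apply to every family of weak solutions.

\subsection{Target system}

Put $\vU=(\vV,0)$ and let $\tS_h$ be the upper $2\times2$ block of $\tS(\Theta,\nabla\vU)$. The \emph{planar system} in $Q_h$ is
\begin{gather}
\partial_tr+\Div_h(r\vV)=0,\label{t1}\\
\partial_t(r\vV)+\Div_h(r\vV\otimes\vV)+r(\vec\chi\times\vU)_h+\Gh p=\Div_h\tS_h+r\Gh(\lambda K_0r+F_0),\label{t2}\\
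\partial_t(rs)+\Div_h\Big(rs\vV-\frac{\kappa(\Theta)}\Theta\Gh\Theta\Big)=\frac{\tS_h:\Gh\vV}\Theta+\frac{\kappa(\Theta)|\Gh\Theta|^2}{\Theta^2},\label{t3}
\end{gather}
with $p=p(r,\Theta)$, $s=s(r,\Theta)$, and $\vV=0$, $\partial_n\Theta=0$ on $\partial\omega$. Its weak solutions are defined as in Definition \ref{D1}, with $\omega$, $\Gh$, $F_0$, $\cW_0$, $\cG_0$. Their data are the initial density $r_0$, momentum $\vec m_0$, entropy density $\Sigma_0$ and total energy $E_0$.

For ill-prepared data the density is replaced by a measurable family of probability measures $\nu_{t,x_h}(d\sigma)$ on $[0,\infty)$. We write
\begin{gather*}
\av f=\int f(\sigma,\Theta)\,\nu(d\sigma),\qquad r=\av\sigma,\qquad \Var f=\Cov(f,f),\\
\Cov(f,h)=\frac12\iint\big(f(\sigma)-f(\sigma')\big)\big(h(\sigma)-h(\sigma')\big)\,\nu(d\sigma)\nu(d\sigma').
\end{gather*}

\begin{Definition}
A triple $(\nu,\vV,\Theta)$ is a \emph{relaxed solution} with data $(\nu_0,\vec m_0,\Sigma_0,E_0)$ if two conditions hold. First, the weak planar momentum equation, entropy inequality and energy equality are satisfied with $\av p$, $\av{\sigma s}$, $\av{\sigma e}$ in place of $p$, $rs$, $re$. Second, for every admissible $b$,
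\begin{equation}\label{kin}
\partial_t\av b+\Div_h(\av b\vV)+\av B\Div_h\vV+\frac{\Cov(p,B)}{\Lambda(\Theta)}=0,\qquad \av b|_{t=0}=\int b\,d\nu_0,
\end{equation}
with test functions in $C_c^\infty([0,T)\times\overline\omega)$.
\end{Definition}

This is a closed system, with no undetermined defect measure in the momentum or energy balance. When $\nu=\delta_r$ and $\nu_0=\delta_{r_0}$, it is the weak form of \eqref{t1}--\eqref{t3}.

Let $X_T=W^{1,12}(0,T;L^{12}(\omega))\cap L^{12}(0,T;W^{2,12}(\omega))$. Its elements and their gradients are H\"older continuous on $\overline{Q_h}$. A \emph{strong solution} is a solution of \eqref{t1}--\eqref{t3} with $\min r>0$, $\min\Theta>0$ and
\begin{equation}\label{cl}
r\in W^{1,12}(Q_h),\qquad \vV,\Theta\in X_T,\qquad \partial_t\Theta\in L^1(0,T;L^\infty(\omega)).
\end{equation}
We avoid the $W^{3,2}$ class of \cite{DCNP} for the following reason. If $r\in C^1(\overline\omega)$ is positive, then
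\[
\Gh K_0r=K_0\Gh r-\int_{\partial\omega}\frac{r(y)\vec n(y)}{|x_h-y|}\,dS_y
\]
diverges logarithmically along $\partial\omega$ and is not in $W^{1,2}(\omega)$. For $\lambda>0$ and smooth $F$, this is incompatible with \eqref{t2} in that class. The class \eqref{cl} does not have this defect.

\begin{Proposition}
Assume \eqref{F} with $q=12$, and $\kappa\in C^2$. Let $r_0,\vV_0,\Theta_0\in C^3(\overline\omega)$, with $r_0,\Theta_0>0$ on $\overline\omega$ and $\vV_0=0$, $\partial_n\Theta_0=0$ on $\partial\omega$. Then a strong solution with these data exists for some $T>0$.
\end{Proposition}

\begin{proof}
Let $\mathcal K$ be the set of pairs $(\vV,\Theta)$ with the given initial and boundary values and $\|(\vV-\vV_0,\Theta-\Theta_0)\|_{X_T}\le1$. For such a pair, solve \eqref{t1} by characteristics. Then $\partial_tr$ and $\Gh r$ are bounded in $L^\infty(0,T;L^{12})$. As $T\to0$, $(r,\Theta)\to(r_0,\Theta_0)$ in the supremum norm, uniformly on $\mathcal K$.

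Write \eqref{t2}, \eqref{t3} as
\begin{gather*}
\Big(r_0\partial_t-\mu(\Theta_0)\Delta_h-(\tfrac13\mu+\eta)(\Theta_0)\Gh\Div_h\Big)(\vV-\vV_0)=\vec f_1,\\
\Big(r_0\partial_\vt e(r_0,\Theta_0)\partial_t-\kappa(\Theta_0)\Delta_h\Big)(\Theta-\Theta_0)=f_2 .
\end{gather*}
The right-hand sides consist of top-order terms with uniformly small coefficients, and of terms bounded in $L^\infty(0,T;L^{12})$; for $\Gh K_0r$ see Lemma \ref{L2}. Hence they tend to zero in $L^{12}(Q_h)$ as $T\to0$, uniformly on $\mathcal K$.

The two linear operators, with zero initial and Dirichlet or Neumann data, have inverses $L^{12}(Q_h)\to X_T$ that are bounded uniformly for $T\le1$ \cite{DHP}. For small $T$ we thus obtain a self-map of the convex, weakly compact set $\mathcal K$. It is weakly continuous, because $X_T$ embeds compactly in $C([0,T];C^1(\overline\omega))$. The Schauder--Tychonoff theorem gives a fixed point.

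Finally, $\Theta$ solves a linear parabolic Neumann problem with H\"older continuous coefficients and right-hand side. So $\partial_t\Theta$ is bounded by the Schauder estimates \cite[Chapter IV]{LSU}.
\end{proof}

\subsection{Main results}

\begin{Theorem}\label{T1}
Let $\gamma>\frac32$, $\lambda\ge0$, $0<T<\infty$, and assume \eqref{F} with $q=\gamma'$. Let $(\vre,\vue,\vte)$, $\ep\to0$, be weak solutions whose data satisfy
\begin{equation}\label{data}
\int_\Omega\Big(\frac12\vr_{0,\ep}|\vu_{0,\ep}|^2+\vr_{0,\ep}e(\vr_{0,\ep},\vt_{0,\ep})\Big)\le C,\qquad \int_\Omega(\vr s)_{0,\ep}\ge S_0>0 .
\end{equation}
Then the following holds along a subsequence.

{\rm(i)} There is a relaxed solution $(\nu,\vV,\Theta)$ such that
\begin{gather*}
\widehat{b(\vre)}\to\av b\ \text{ in }C_{\rm weak}([0,T];L^\gamma(\omega))\quad\text{for all admissible }b,\\
(\vue,\vte,\log\vte)\rightharpoonup(\vU,\Theta,\log\Theta)\ \text{ in }L^2(0,T;W^{1,2}(\Omega)),\\
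\sqrt{\vre}\,(\vue-\vU)\to0\ \text{ in }L^2(Q),\qquad \vte\to\Theta\ \text{ in }L^5(Q).
\end{gather*}
Its data $\int b\,d\nu_0$, $\vec m_0$, $\Sigma_0$ are the weak limits of the vertical means of $b(\vr_{0,\ep})$, $\vr_{0,\ep}(\vu_{0,\ep})_h$, $(\vr s)_{0,\ep}$, and $E_0=\lim E_{0,\ep}$.

{\rm(ii)} The defect $\mathcal D=\int_\omega(\av{\sigma\log\sigma}-r\log r)\ge0$ satisfies, for a.e. $\tau$,
\begin{equation}\label{def}
\mathcal D(\tau)+\int_0^\tau\!\!\int_\omega\frac{\Cov(p,\sigma)}{\Lambda(\Theta)}=\mathcal D(0),
\end{equation}
where $\mathcal D(0)$ is computed from $\nu_0$ and $r_0=\int\sigma\,d\nu_0$.

{\rm(iii)} If $\vr_{0,\ep}\to r_0$ in $L^1(\Omega)$, then $\vre\to r$ in $L^\gamma(Q)$, and $(r,\vV,\Theta)$ is a weak solution of the planar system \eqref{t1}--\eqref{t3} on $(0,T)$. Conversely, if $\nu=\delta_r$ a.e. in $(0,\tau)\times\omega$ for some $\tau>0$, then $\vr_{0,\ep}\to r_0$ in $L^1(\Omega)$.
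\end{Theorem}

Given a strong solution, let $H_\Theta(\vr,\vt)=\vr e-\Theta\vr s$ and
\begin{gather*}
\cE=H_\Theta(\vre,\vte)-\partial_\vr H_\Theta(r,\Theta)(\vre-r)-H_\Theta(r,\Theta),\\
\cI_\ep(t)=\int_\Omega\Big(\frac12\vre|\vue-\vU|^2+\cE\Big)(t).
\end{gather*}
The value $\cI_\ep(0)$ is computed from the data. We write $\|f\|_{1,\ep}^2=\|f\|_2^2+\|\Ge f\|_2^2$.

\begin{Theorem}\label{T2}
Let $\gamma>\frac43$, $\lambda\ge0$, and assume \eqref{F} with $q=12$. Let $(r,\vV,\Theta)$ be a strong solution on $[0,T]$.

{\rm(i)} There are $\delta_0,C>0$, independent of $\ep$, such that every weak solution with $\cI_\ep(0)+\ep^2\le\delta_0$ satisfies
\begin{multline}\label{rate}
\esssup_{(0,T)}\cI_\ep+\int_0^T\Big(\|\vue-\vU\|_{1,\ep}^2+\|\vte-\Theta\|_{1,\ep}^2+\Big\|\log\frac{\vte}\Theta\Big\|_{1,\ep}^2\Big)dt\\
\le C\big(\cI_\ep(0)+\ep^2\big).
\end{multline}
If \eqref{F} holds only with $q=\gamma'$, the same is true with $o(1)$ in place of $\ep^2$.

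{\rm(ii)} If $\lambda=0$ and \eqref{sym} holds, then $\ep^2$ can be replaced by $o(\ep^2)$ in \eqref{rate}. In all other cases, every family of weak solutions with $\cI_\ep(0)=O(\ep^2)$, even with $\cI_\ep(0)=0$, satisfies
\begin{equation}\label{low}
\liminf_{\ep\to0}\ \ep^{-2}\int_0^T\cI_\ep\,dt>0 .
\end{equation}
\end{Theorem}

\begin{Remark}
In Theorem \ref{T1}(iii) the initial velocity and temperature may depend on $x_3$ in any way. If $(\vr_{0,\ep},\sqrt{\vr_{0,\ep}}\,\vu_{0,\ep},\vt_{0,\ep})$ converges in $L^\gamma\times L^2\times L^4$ to a planar triple $(r_0,\sqrt{r_0}\,\vU_0,\Theta_0)$, then $\vec m_0$, $\Sigma_0$, $E_0$ are the momentum, entropy density and energy of $(r_0,\vV_0,\Theta_0)$.
\end{Remark}

\begin{Remark}
Condition \eqref{sym} is described in \cite{DCNP} as necessary for the planar model. The theorems show that it affects only the rate.
\end{Remark}

\begin{Remark}
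For $\lambda>0$, the exponent $\frac32$ is the threshold for coercivity of the planar energy. Place the origin in $\omega$, take $0\le r\in C_c^\infty(\omega)$, and concentrate its mass by setting $r_n(x_h)=n^2r(nx_h)$ at constant temperature. The internal energy grows like $n^{2\gamma-2}$, while $\cW_0[r_n]=n\cW_0[r]$. So the energy is unbounded below if $\gamma<\frac32$.
\end{Remark}

\begin{Remark}
If $g\in L^\ell(\R^3)$ with $1<\ell<3$, the trace theorem gives \eqref{F} with $q=2\ell/(3-\ell)$. Finite masses at a positive distance from $\overline\omega\times\{0\}$, including point masses, may be added. The value $q=\gamma'$ corresponds to $\ell=3\gamma/(3\gamma-2)$. For $\gamma\le2$, \eqref{F} with $q=\gamma'$ therefore follows from the assumption on $g$ in \cite{DCNP}. For $\gamma>2$ it asks for more integrability near the disk. We need it to bound $\vre\Ge F_\ep$ in $L^1$ uniformly in $\ep$.
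\end{Remark}

\begin{Remark}
Uniqueness of planar weak solutions is not known, so Theorem \ref{T1} concerns subsequences. For $\frac43<\gamma\le\frac32$, Theorem \ref{T2} is conditional on the existence of three-dimensional weak solutions. The recent existence results in this range \cite{HPZ,LZ} concern barotropic fluids.
\end{Remark}

\section{Gravitational terms and uniform bounds}\label{gr}

\begin{Lemma}\label{L1}
There is $\alpha\in(0,1)$ such that, uniformly in $\ep\in[0,\ep_0]$,
\begin{equation}\label{g1}
|\cW_\ep[f]|\le C\|f\|_{4/3}^2,\qquad
|\cG_\ep[f;\vp]|\le C\|f\|_m^2\,\sup_{x,y}\frac{|\vp(x)-\vp(y)|}{|x-y|_\ep^\alpha},
\end{equation}
and, with $c(\delta)\to0$ as $\delta\to0$,
\begin{equation}\label{g2}
\iint_{|x_h-y_h|<\delta}\frac{|f(x)||f(y)|}{|x-y|_\ep^{2-\alpha}}\,dx\,dy\le c(\delta)\|f\|_m^2 .
\end{equation}
Each $\cW_\ep$ is weakly sequentially continuous on $L^m(\Omega)$. If $f_\ep$ is bounded in $L^m(\Omega)$ and $\widehat{f_\ep}\rightharpoonup f$ as $\ep\to0$, then $\cW_\ep[f_\ep]\to\cW_0[f]$ and $\cG_\ep[f_\ep;\vp]\to\cG_0[f;\vp]$ for every Lipschitz field $\vp=(\vp_h(x_h),0)$.
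\end{Lemma}

\begin{proof}
Use $|x-y|_\ep\ge|x_h-y_h|$ and integrate in $x_3,y_3$. The bound on $\cW_\ep$ is then the planar Hardy--Littlewood--Sobolev inequality.

Define $\ell$ by $1/\ell=2-2/m$. Since $m>\frac43$, we have $1\le\ell<2$. Choose $\alpha<1$ with $(2-\alpha)\ell<2$. Then $|x_h|^{\alpha-2}\in L^\ell_{\rm loc}(\R^2)$, and Young's convolution inequality gives the other two bounds.

By \eqref{g2}, it suffices to prove the convergence statements with the kernels smoothly cut off near $x_h=y_h$. These kernels are continuous, and as $\ep\to0$ they converge uniformly to kernels independent of $x_3,y_3$. Tensor products of weakly convergent sequences converge weakly, which finishes the proof.
\end{proof}

\begin{Lemma}\label{L2}
Let $1<q<\infty$, $r\in L^q(\omega)$ and $f\in L^q(\Omega)$. Then
\begin{gather}
\|\Gh K_0r\|_q+\|\Ge K_\ep r\|_q+\ep^{-1}\|K_\ep r-K_0r\|_q\le C\|r\|_q,\label{g3}\\
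\|\ep^{-1}\partial_3K_\ep f\|_q\le2\pi\|f\|_q,\qquad \ep^{-1}\partial_3K_\ep r\to2\pi(1-2x_3)r\ \text{ in }L^q(\Omega).\label{g4}
\end{gather}
\end{Lemma}

\begin{proof}
Extend $r$ and $f$ by zero. For $h>0$ let $k_h=(|x_h|^2+h^2)^{-1/2}$, and let $\Pi_h=\frac h{2\pi}k_h^3$ be the Poisson kernel of the half-space. The derivative of $k_h$ with respect to $h$ is $-2\pi\Pi_h$. Its horizontal gradient is $-2\pi$ times the Riesz transform of $\Pi_h$. Moreover,
\[
K_\ep f(\cdot,x_3)=\int_0^1k_{\ep|x_3-y_3|}*f(\cdot,y_3)\,dy_3 .
\]
Since $\|\Pi_h\|_{L^1}=1$ and the Riesz transforms are bounded on $L^q(\R^2)$, we get \eqref{g3}. Finally,
\[
\ep^{-1}\partial_3K_\ep f(\cdot,x_3)=-2\pi\int_0^1\operatorname{sgn}(x_3-y_3)\,\Pi_{\ep|x_3-y_3|}*f(\cdot,y_3)\,dy_3 ,
\]
and $\Pi_h$ is an approximate identity. This gives \eqref{g4}.
\end{proof}

In particular, the vertical self-gravitational field does not tend to zero. This corrects a step in Section 4.2 of the arXiv version of \cite{DCNP}.

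Let $\tD\vv$ be the traceless symmetric part of $\Ge\vv$. For $\vv\in W^{1,2}_{0,n}$, integration by parts gives $\int_\Omega\Ge\vv:\Ge\vv^T=\int_\Omega(\Div_\ep\vv)^2$. Together with Poincar\'e's inequality, this yields
\begin{equation}\label{korn}
\|\vv\|_6\le C\|\vv\|_{1,\ep}\le C\|\tD\vv\|_2,\qquad \|v_3\|_2\le\ep\|\Ge\vv\|_2 .
\end{equation}
From now on $L^qY$ stands for $L^q(0,T;Y(\Omega))$.

\begin{Lemma}\label{L3}
Under the hypotheses of Theorem \ref{T1}, the following families are bounded:
\begin{gather*}
\vre\ \text{in }L^\infty L^\gamma,\qquad \sqrt{\vre}\vue\ \text{in }L^\infty L^2,\qquad \vre\vue\ \text{in }L^\infty L^{\frac{2\gamma}{\gamma+1}},\\
\|\vue\|_{1,\ep},\ \|\vte\|_{1,\ep},\ \|\vte^{3/2}\|_{1,\ep},\ \|\log\vte\|_{1,\ep}\ \text{in }L^2(0,T),\\
\vte\ \text{in }L^\infty L^4\cap L^{17/3}(Q),\qquad \vre s_\ep\ \text{in }L^\infty L^{4/3},\qquad \tS_\ep\ \text{in }L^2L^{4/3},\\
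\vre s_\ep\vue\ \text{and}\ \kappa(\vte)\Ge\log\vte\ \text{in }L^2L^{12/11}.
\end{gather*}
\end{Lemma}

\begin{proof}
Mass is conserved. By \eqref{g1} and interpolation,
\[
\cW_\ep[\vre]\le C\|\vre\|_1^{1/2}\|\vre\|_{3/2}^{3/2}\le C\|\vre\|_\gamma^{3/2},\qquad \Big|\int_\Omega\vre F_\ep\Big|\le C\|\vre\|_\gamma .
\]
As $\gamma>\frac32$, \eqref{w4} and \eqref{th1} give all the bounds of type $L^\infty$ in time. Taking $\varphi=\varphi(t)$ in \eqref{w3} bounds the entropy production in $L^1(Q)$. By \eqref{tr} and \eqref{korn}, this gives the second line, except for the $L^2$ norm of $\log\vte$.

For that norm, note that \eqref{w3} also gives, for a.e. $t$,
\[
S_0\le\int_\Omega\vre s_\ep\le|\Omega|\sup_{\sigma\le L}\sigma s(\sigma,\delta)+C\big|\{\vre>L\}\cup\{\vte>\delta\}\big|^{1/4}.
\]
For fixed $L$ the supremum tends to $0$ with $\delta$, by Dini's theorem and $M(\infty)=0$. Taking $L$ large and then $\delta$ small, we get $|\{\vte(t)>\delta\}|\ge c>0$. Poincar\'e's inequality relative to this set bounds $\log\vte$ in $L^2(Q)$.

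The remaining bounds follow from H\"older's inequality and $L^\infty L^4\cap L^3L^9\subset L^{17/3}(Q)$.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{p1}

\subsection{Unfolding the layer}

Let $\zeta(y)=\operatorname{dist}(y,2\mathbb Z)$ and $R(z)=\operatorname{diag}(1,1,\zeta'(z_3/\ep))$. For scalar, vector and tensor fields on $\Omega$ we set
\[
f^\sharp(z)=f(x),\qquad \vv^{\,\sharp}(z)=R\vv(x),\qquad \mathbb A^\sharp(z)=R\mathbb A(x)R,\qquad x=(z_h,\zeta(z_3/\ep)).
\]
We consider these fields for $z\in\Omega$. Thus $\Omega$ is now filled with mirror images of the physical layer $\Omega_\ep$. Counting layers, and comparing $\varphi$ with its vertical mean on each of them, we get
\begin{gather}
\frac14\int_\Omega|f|\le\int_{\omega\times(\frac14,\frac34)}|f^\sharp|\le\int_\Omega|f^\sharp|\le2\int_\Omega|f|,\label{u1}\\
\Big|\int_\Omega(f^\sharp-\widehat f\,)\varphi\Big|\le C\ep\|f\|_1\|\varphi\|_{C^1}.\label{u2}
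\end{gather}
Unfolding commutes with products and with the constitutive laws. Also $\nabla f^\sharp=(\Ge f)^\sharp$. Likewise $\nabla\vv^{\,\sharp}=(\Ge\vv)^\sharp$ for $\vv\in W^{1,2}_{0,n}$, since $v_3$ vanishes on the reflecting planes.

Given $\vp\in C_c^\infty(\Omega;\R^3)$, extended by zero, put
\[
\vp^{\,\flat}(x)=\ep\sum_{k\in\mathbb Z}\sum_\pm\operatorname{diag}(1,1,\pm1)\,\vp\big(x_h,\ep(2k\pm x_3)\big).
\]
This field is smooth. Its third component cancels at $x_3=0$ and $x_3=1$, so it may be used in \eqref{w2}. A change of variables gives
\[
\int_\Omega\vv\cdot\vp^{\,\flat}=\int_\Omega\vv^{\,\sharp}\cdot\vp,\qquad \int_\Omega\mathbb A:\Ge\vp^{\,\flat}=\int_\Omega\mathbb A^\sharp:\nabla\vp .
\]
The sum has $O(1/\ep)$ non-zero terms. Hence
\[
|\vp^{\,\flat}|\le C\|\vp\|_\infty,\qquad |\vp^{\,\flat}(x)-\vp^{\,\flat}(y)|\le C\|\vp\|_{C^\alpha}|x-y|_\ep^\alpha .
\]
Scalar test functions are folded in the same way, without the matrices.

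\emph{In the rest of this section $(\vre,\vue,\vte)$ denotes the unfolded solution.} It satisfies the bounds of Lemma \ref{L3} with $\nabla$ in place of $\Ge$. With the same replacement, it satisfies \eqref{w1} and \eqref{w3} for test functions vanishing near $z_3=0$ and $z_3=1$. Finally, in $\mathcal D'(Q)$,
\begin{equation}\label{um}
\partial_t(\vre\vue)+\Div(\vre\vue\otimes\vue)+\nabla p_\ep=\Div\tS_\ep+\vec f_\ep,\qquad
|\vec f_\ep(t)[\vp]|\le C\|\vp\|_{C^\alpha}.
\end{equation}
Here $\vec f_\ep(t)[\vp]$ is the sum of the force terms of \eqref{w2} evaluated at $\vp^{\,\flat}$. Its bound follows from \eqref{g1}, \eqref{F} and Lemma \ref{L3}.

\subsection{Pressure estimate}

Fix a smooth, concave, non-decreasing function $T_1$ with $T_1(\sigma)=\sigma$ on $[0,1]$ and $T_1=2$ on $[3,\infty)$. For $k>0$ let $T_k(\sigma)=kT_1(\sigma/k)$.

We use the Bogovskii operator $\mathcal B$ of the fixed Lipschitz domain $\Omega$. It is a right inverse of $\Div$ on functions of zero mean. For $1<q<\infty$ it is bounded from $L^q$ to $W_0^{1,q}$ and from $(W^{1,q'})^*$ to $L^q$ \cite[Theorem 10.11]{FEINOV}.

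Since $\gamma>\frac32$, we can choose $N\ge4$ so large that
\begin{equation}\label{N}
W^{1,N}(\Omega)\subset C^\alpha(\overline\Omega),\qquad \frac1N+\frac16+\frac{\gamma+1}{2\gamma}\le1 .
\end{equation}
Let $\beta=\gamma/N$ and $b(\sigma)=T_k((1+\sigma)^\beta)$. Take $0\le\xi\in C_c^\infty(0,1)$ with $\xi=1$ on $[\frac14,\frac34]$, and put $h=\xi(z_3)b(\vre)$. Then
\[
\partial_th+\Div(h\vue)=\xi'b(\vre)u_{\ep,3}-\xi B(\vre)\Div\vue
\]
holds for test functions smooth up to $\partial\Omega$. The functions $b(\vre)$ and $B(\vre)$ are bounded in $L^\infty L^N$, uniformly in $k$ and $\ep$. Therefore $\vec w=\mathcal B[h-|\Omega|^{-1}\int_\Omega h]$ satisfies
\[
\|\vec w\|_{L^\infty W^{1,N}}+\|\partial_t\vec w\|_{L^2L^\ell}\le C,\qquad \frac1\ell=\frac1N+\frac16 .
\]

We test \eqref{um} with $\psi(t)\vec w$, where $\psi\in C_c^\infty(0,T)$, $0\le\psi\le1$ and $\|\psi'\|_{L^1}\le2$. To justify this, mollify in time. The mollified pressure has its gradient in $W^{-1,N'}$, so it lies in $L^{N'}(\Omega)$. The mollification can then be removed because $\Div\vec w$ is bounded. We obtain
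\begin{align*}
\int_Q\psi p_\ep h={}&\int_0^T\frac\psi{|\Omega|}\int_\Omega p_\ep\int_\Omega h-\int_Q\vre\vue\cdot\partial_t(\psi\vec w)\\
&+\int_Q\psi(\tS_\ep-\vre\vue\otimes\vue):\nabla\vec w-\int_0^T\psi\vec f_\ep[\vec w].
\end{align*}
By \eqref{N} and Lemma \ref{L3}, every term on the right is bounded. Let $\psi\to1$ and $k\to\infty$, and use \eqref{u1}:
\begin{equation}\label{pe}
\int_Q\vre^{\gamma+\beta}\le C .
\end{equation}
Consequently $p_\ep$ and $\vre e_\ep$ are bounded in $L^q(Q)$ for some $q>1$. The same is true of $\vre|\vue|^2$, by \eqref{N}.

\subsection{Velocity and temperature}

We use the following fact repeatedly.

\begin{Lemma}\label{L4}
Let $f_\ep$ be bounded in $L^\infty L^q$ for some $q>\frac65$, with $f_\ep(t)\rightharpoonup f(t)$ for a.e. $t$. Let $v_\ep\rightharpoonup v$ in $L^2W^{1,2}$. Then $\int_Qf_\ep v_\ep\varphi\to\int_Qfv\varphi$ for all $\varphi\in C^1(\overline Q)$.
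\end{Lemma}

\begin{proof}
The embedding $L^q\subset(W^{1,2})^*$ is compact. By dominated convergence, $f_\ep\to f$ in $L^2(0,T;(W^{1,2})^*)$.
\end{proof}

Pass to a subsequence along which the data converge as stated in (i), the functions bounded in Lemma \ref{L3} converge weakly, and $(\vre,\vte)$ generates a Young measure. The bound on $\log\vte$ shows that this measure lives on $[0,\infty)\times(0,\infty)$. By \eqref{u2} it does not depend on $z_3$. We call its marginals $\nu$ and $\nu'$. By \eqref{u2} and \eqref{korn}, the weak limit of $\vue$ is $\vU=(\vV,0)$, with $\vV\in L^2(0,T;W^{1,2}_0(\omega))$.

The equations give equicontinuity in time, so $b(\vre)$ and $\vre\vue$ converge in the respective spaces $C_{\rm weak}$. Since $\frac{2\gamma}{\gamma+1}>\frac65$, Lemma \ref{L4} yields
\[
b(\vre)\vue\rightharpoonup\av b\vU,\qquad \vre\vue\otimes\vue\rightharpoonup r\vU\otimes\vU,\qquad \int_Q\vre|\vue-\vU|^2\to0 .
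\]

For $0\le\varphi\in C_c^\infty(\Omega)$, \eqref{w3} shows that $t\mapsto\int_\Omega\vre s_\ep\varphi$ is bounded in $BV(0,T)$. By Helly's theorem and a diagonal argument, we may assume that $(\vre s_\ep)(t)$ converges weakly in $L^{4/3}$ for a.e. $t$. So Lemma \ref{L4} also applies with $f_\ep=\vre s_\ep$.

If $h$ is bounded and Lipschitz, then $h(\vte)$ is bounded in $L^2W^{1,2}$. Applying Lemma \ref{L4} to the products $b(\vre)h(\vte)$ shows that the Young measure is $\nu\otimes\nu'$. Applying it to $\vre s_\ep\arctan\vte$ then gives, a.e.,
\[
\iint\big(\Sigma(\theta)-\Sigma(\theta')\big)(\arctan\theta-\arctan\theta')\,\nu'(d\theta)\nu'(d\theta')=0,
\]
where $\Sigma(\theta)=\int\sigma s(\sigma,\theta)\,\nu(d\sigma)$. By \eqref{th2}, $\Sigma$ is strictly increasing. Hence $\nu'=\delta_\Theta$ with $\Theta>0$, and $\vte\to\Theta$ in $L^5(Q)$.

It follows that $p_\ep$, $\vre e_\ep$, $\vre s_\ep$, $\vre s_\ep\vue$ and $\tS_\ep$ converge weakly in $L^1(Q)$ to $\av p$, $\av{\sigma e}$, $\av{\sigma s}$, $\av{\sigma s}\vU$ and $\tS(\Theta,\nabla\vU)$. The field $\kappa(\vte)\nabla\log\vte$ is the gradient of $\int_1^{\vte}\kappa(\theta)\theta^{-1}d\theta$, which converges in $L^1(Q)$. So it converges weakly to $\kappa(\Theta)\nabla\log\Theta$. The entropy production is a non-negative quadratic form in $(\nabla\vue,\nabla\vte)$ whose coefficients converge in measure. Its integral against $\varphi\ge0$ is therefore lower semicontinuous.

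Now take test functions independent of $x_3$ in \eqref{w2} and \eqref{w3}, with $\varphi_3=0$ in \eqref{w2}. Test \eqref{w4} with a function of time. By \eqref{u2}, the local terms have the same limits before and after unfolding. The gravitational terms converge by \eqref{F} and Lemma \ref{L1}, applied at each time. This proves all of (i) except \eqref{kin}.

\subsection{Effective viscous flux}

\begin{Lemma}\label{L5}
For every bounded admissible $b$,
\begin{equation}\label{evf}
\big(b(\vre)-\av b\big)\Div\vue\rightharpoonup\frac{\Cov(p,b)}{\Lambda(\Theta)}\quad\text{in }L^2(Q).
\end{equation}
\end{Lemma}

\begin{proof}
It suffices to identify the limit along a subsequence for which $b(\vre)\Div\vue$ and $B(\vre)\Div\vue$ converge weakly. Let $\psi\in C_c^\infty(Q)$, and let $\xi\in C_c^\infty(\Omega)$ equal $1$ on the spatial support of $\psi$. On $\R^3$ put
\[
w_\ep=\xi\big(b(\vre)-\av b\big),\qquad \vec A_\ep=\nabla\Delta^{-1}w_\ep,\qquad \cR_{ij}=\partial_i\partial_j\Delta^{-1}.
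\]
For every $t$ and every finite $q>1$, $w_\ep(t)\rightharpoonup0$ in $L^q$. Thus $\vec A_\ep$ is bounded in $L^\infty W^{1,q}$ and tends to $0$ in $L^2(0,T;C^\alpha(\overline\Omega))$. Subtracting from \eqref{w1} its weak limit, we find
\[
\partial_tw_\ep+\Div\big(w_\ep\vue+\xi\av b(\vue-\vU)\big)=h_\ep,
\]
where $h_\ep\rightharpoonup0$ in $L^2(Q)$ and $h_\ep$ vanishes outside the support of $\xi$. In particular $\partial_t\vec A_\ep\in L^2L^6$, and by \eqref{pe} we may test \eqref{um} with $\psi\vec A_\ep$.

The force term tends to zero, and so do the terms containing a derivative of $\psi$. Put $\vec m_\ep=\psi\vre\vue$. Using the symmetry of $\cR_{ij}$ and summing over repeated indices, we get
\begin{align*}
\int_Q\psi(p_\ep w_\ep-\tS_\ep:\nabla\vec A_\ep)={}&\int_Qu_{\ep,j}\big(w_\ep\cR_{ij}m_{\ep,i}-m_{\ep,i}\cR_{ij}w_\ep\big)\\
&+\int_Q(u_{\ep,j}-U_j)\,\xi\av b\cR_{ij}m_{\ep,i}\\
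&-\int_Q\vec m_\ep\cdot\nabla\Delta^{-1}h_\ep+o(1).
\end{align*}
The last two integrals tend to zero by Lemma \ref{L4}.

For the first integral we recall \cite[Lemma 3.4]{FNP}. If $f_n\rightharpoonup f$ in $L^{q_1}(\R^3)$, $h_n\rightharpoonup h$ in $L^{q_2}(\R^3)$, and $1/q=1/q_1+1/q_2<1$, then
\[
f_n\cR_{ij}h_n-h_n\cR_{ij}f_n\rightharpoonup f\cR_{ij}h-h\cR_{ij}f\quad\text{in }L^q(\R^3).
\]
So for every $t$ the bracket in the first integral tends weakly to zero in $L^q$, for some $q>\frac65$. By Lemma \ref{L4}, this integral also tends to zero.

On the left-hand side we write
\[
\tS_\ep:\nabla\vec A_\ep=\Lambda(\vte)w_\ep\Div\vue+2\mu(\vte)J_\ep,
\]
where
\[
J_\ep=\nabla\vue:\nabla\vec A_\ep-w_\ep\Div\vue=\Div\big((\vec A_\ep\cdot\nabla)\vue-\vec A_\ep\Div\vue\big).
\]
The first expression for $J_\ep$ is bounded in $L^{4/3}(Q)$, and the second tends to zero in distributions. Since $\mu(\vte)$ and $\Lambda(\vte)$ converge in $L^4(Q)$, and $\psi p_\ep w_\ep\rightharpoonup\psi\Cov(p,b)$, we obtain \eqref{evf}.
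\end{proof}

Applying the lemma to $B$ and passing to the limit in \eqref{w1} gives \eqref{kin}. Part (i) is proved.

\subsection{Oscillations of the density}\label{dens}

\emph{Step 1: the variance is integrable.} By \eqref{th2} and \eqref{tr}, if $|\sigma-\sigma'|\ge1$, then
\[
|p(\sigma,\Theta)-p(\sigma',\Theta)|\ge c\big(\Theta|\sigma-\sigma'|+|\sigma-\sigma'|^\gamma\big)\ge c\Lambda(\Theta)|\sigma-\sigma'| .
\]
The function $T_k$ is non-decreasing and $1$-Lipschitz. Hence $\Var T_k\le1+C\Cov(p,T_k)/\Lambda(\Theta)$. On the other hand, \eqref{evf} and the Cauchy--Schwarz inequality give
\[
\int_{Q_h}\frac{\Cov(p,T_k)}{\Lambda(\Theta)}\le C\Big(\int_{Q_h}\Var T_k\Big)^{1/2}.
\]
Both integrals are therefore bounded uniformly in $k$. By Fatou's lemma,
\begin{equation}\label{var}
\Var\sigma\in L^1(Q_h),\qquad \Cov(p,\sigma)/\Lambda(\Theta)\in L^1(Q_h).
\end{equation}

Suppose that $f_k$ are uniformly Lipschitz and converge pointwise to $f$. The integrand defining $\Cov(p,f_k)$ is dominated by a multiple of the one defining $\Cov(p,\sigma)$. Thus
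\begin{equation}\label{dom}
\Cov(p,f_k)/\Lambda(\Theta)\to\Cov(p,f)/\Lambda(\Theta)\quad\text{in }L^1(Q_h).
\end{equation}

\emph{Step 2: $r$ is a renormalized solution.} Let $r_k=\av{T_k}$ and $B_k=\sigma T_k'-T_k$. After extension by zero, \eqref{kin} gives on $[0,T)\times\R^2$
\[
\partial_tr_k+\Div_h(r_k\vV)=h_k:=-\av{B_k}\Div_h\vV-\Cov(p,B_k)/\Lambda(\Theta).
\]
Here $r_k$ is bounded, $h_k\in L^1$ and $\vV\in L^2(0,T;W^{1,2}(\R^2))$. The DiPerna--Lions lemma \cite{DL} therefore gives, for bounded admissible $b$,
\[
\partial_tb(r_k)+\Div_h(b(r_k)\vV)+B(r_k)\Div_h\vV=b'(r_k)h_k,
\]
with initial value $b(\int T_k\,d\nu_0)$.

The functions $B_k$ are uniformly Lipschitz, vanish on $[0,k]$, and satisfy $|B_k|\le T_k$. Hence $\av{B_k}\to0$ a.e., and $|b'(r_k)\av{B_k}|\le r_k|b'(r_k)|\le C$. Together with \eqref{dom}, this shows that $b'(r_k)h_k\to0$ in $L^1$. Letting $k\to\infty$, we obtain
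\begin{equation}\label{ren}
\partial_tb(r)+\Div_h(b(r)\vV)+B(r)\Div_h\vV=0,\qquad b(r)|_{t=0}=b(r_0).
\end{equation}
For linear $b$ this is contained in \eqref{kin}. So it holds for all admissible $b$.

\emph{Step 3: the defect identity.} For $k>1$ put
\[
S_k=T_k-T_{1/k},\qquad L_k(\sigma)=\sigma\int_1^\sigma\frac{S_k(y)}{y^2}\,dy .
\]
The function $S_k$ vanishes near $0$, is $1$-Lipschitz, and tends to $\sigma$. The function $L_k$ is admissible, $\sigma L_k'-L_k=S_k$, $|L_k|\le\sigma|\log\sigma|$, and $L_k\to\sigma\log\sigma$. Subtract \eqref{ren} from \eqref{kin} with $b=L_k$, and integrate:
\[
\Big[\int_\omega\big(\av{L_k}-L_k(r)\big)\Big]_0^\tau+\int_0^\tau\!\!\int_\omega\frac{\Cov(p,S_k)}{\Lambda(\Theta)}=\int_0^\tau\!\!\int_\omega\big(S_k(r)-\av{S_k}\big)\Div_h\vV .
\]
The difference $S_k(r)-\av{S_k}$ tends to zero a.e. By \eqref{var} it is dominated by $(\Var\sigma)^{1/2}\in L^2(Q_h)$. So the right-hand side tends to zero, and \eqref{dom} gives \eqref{def}.

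\emph{Step 4: proof of (iii).} By strict convexity, $\mathcal D(\tau)=0$ exactly when $\nu_{\tau,\cdot}$ is a Dirac mass a.e. By \eqref{u1} and \eqref{u2}, $\nu_0=\delta_{r_0}$ is equivalent to $\vr_{0,\ep}\to r_0$ in $L^1(\Omega)$.

If this holds, then \eqref{def} and $\Cov(p,\sigma)\ge0$ give $\nu=\delta_r$. Thus $\vre\to r$ in measure, and in $L^\gamma(Q)$ by \eqref{pe}. By \eqref{u1}, the same is true before unfolding. Conversely, if $\nu=\delta_r$ on an initial time interval, the left-hand side of \eqref{def} vanishes there, so $\mathcal D(0)=0$. Theorem \ref{T1} is proved. \qed

\section{Relative entropy inequality}\label{rei}

We return to the rescaled variables and drop the index $\ep$ from the solution and from $\cI_\ep$. A tilde denotes evaluation at the strong solution. We put
\[
d=\vr-r,\qquad \vv=\vu-\vU,\qquad D_t=\partial_t+\vV\cdot\Gh .
\]
The relative entropy inequality of \cite{FN} and \cite[Section 3]{DCNP} combines four relations: \eqref{w4}, \eqref{w2} tested with $\vU$, \eqref{w3} tested with $\Theta$, and the continuity equation tested with $\frac12|\vU|^2-\partial_\vr H_\Theta(r,\Theta)$. These test functions are allowed by density, in view of \eqref{cl}, $\vr\vu\in L^\infty L^{8/7}$ and $\vr s\in L^\infty L^{4/3}$. The inequality reads
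\begin{align}
[\cI]_0^\tau&+\int_0^\tau\!\!\int_\Omega\Big(\frac\Theta\vt\tS:\Ge\vu+\Theta\kappa|\Ge\log\vt|^2\Big)\notag\\
&\le\int_0^\tau\!\!\int_\Omega\Big(-\vr(D_t\vU+\vv\cdot\Ge\vU+\vec\chi\times\vu)\cdot\vv+\tS:\Ge\vU-p\Div_h\vV\Big)\notag\\
&\quad+\int_0^\tau\!\!\int_\Omega\Big(\kappa\Ge\log\vt\cdot\Ge\Theta-\vr(s-\tilde s)(D_t\Theta+\vv\cdot\Ge\Theta)\Big)\label{re0}\\
&\quad+\int_0^\tau\!\!\int_\Omega\Big(-\frac dr\partial_t\tilde p-\frac\vr r\vu\cdot\Ge\tilde p\Big)+\mathcal F_1(\tau).\notag
\end{align}
The potential forces enter through \eqref{w4} and \eqref{w2} only, and contribute
\[
\mathcal F_1(\tau)=\Big[\lambda\cW_\ep[\vr]+\int_\Omega\vr F_\ep\Big]_0^\tau-\int_0^\tau\Big(\lambda\cG_\ep[\vr;\vU]+\int_\Omega\vr\vU\cdot\Ge F_\ep\Big)dt .
\]

By \eqref{t1}--\eqref{t3} and \eqref{th2}, the strong solution satisfies
\begin{gather*}
D_t\vU=r^{-1}(\Div_\ep\tilde\tS-\Ge\tilde p)-\vec\chi\times\vU+\Ge(\lambda K_0r+F_0),\\
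D_t\tilde p=-r\tilde p_\vr\Div_h\vV-r^2\tilde s_\vr D_t\Theta,\\
r\tilde s_\vt D_t\Theta+\tilde p_\vt\Div_h\vV=\Theta^{-1}\tilde\tS:\Ge\vU+\tilde\kappa|\Ge\log\Theta|^2+\Div_\ep(\tilde\kappa\Ge\log\Theta).
\end{gather*}
Insert the first identity in \eqref{re0}. The Coriolis terms cancel. Since $\int_\Omega\Div_h(\tilde p\vV)=0$, the pressure terms combine to $-\frac drD_t\tilde p-(p-\tilde p)\Div_h\vV$. Next insert the second identity, and use the third one multiplied by $\vt-\Theta$. Integrating by parts, we arrive at
\begin{equation}\label{re}
[\cI]_0^\tau+\int_0^\tau\!\!\int_\Omega(D_1+D_2)\le\int_0^\tau\!\!\int_\Omega R+\mathcal F(\tau).
\end{equation}
Here, with $\vec l=\Ge\log(\vt/\Theta)$,
\begin{align*}
D_1&=\frac\Theta\vt\tS:\Ge\vu-\tS:\Ge\vU-\tilde\tS:\Ge\vu+\frac\vt\Theta\tilde\tS:\Ge\vU,\\
D_2&=\Theta\kappa|\vec l\,|^2+(\Theta\kappa-\vt\tilde\kappa)\Ge\log\Theta\cdot\vec l,\\
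R&=-\vr(\vv\cdot\Ge\vU)\cdot\vv-\vr(s-\tilde s)\vv\cdot\Ge\Theta-\frac dr\vv\cdot\Div_\ep\tilde\tS\\
&\qquad-R_p\Div_h\vV-R_sD_t\Theta,\\
R_p&=p-\tilde p-\tilde p_\vr d-\tilde p_\vt(\vt-\Theta),\\
R_s&=\vr(s-\tilde s)-r\tilde s_\vr d-r\tilde s_\vt(\vt-\Theta),\\
\mathcal F(\tau)&=\mathcal F_1(\tau)-\int_0^\tau\!\!\int_\Omega\vr\vv\cdot\Ge(\lambda K_0r+F_0).
\end{align*}

\begin{Lemma}\label{L6}
Assume \eqref{F} with $q=12$, and let $\Psi_\ep=\lambda(K_\ep r-K_0r)+F_\ep-F_0$. Then
\begin{equation}\label{FF}
\mathcal F(\tau)=\lambda\big[\cW_\ep[d]\big]_0^\tau-\lambda\int_0^\tau\cG_\ep[d;\vU]\,dt+\int_0^\tau\!\!\int_\Omega\vr\vv\cdot\Ge\Psi_\ep .
\end{equation}
\end{Lemma}

\begin{proof}
We have $\cW_\ep[\vr]=\cW_\ep[d]+\int_\Omega\vr K_\ep r-\cW_\ep[r]$. Testing the continuity equation with $K_\ep r\in W^{1,12}(Q)$ gives
\[
\big[\cW_\ep[\vr]\big]_0^\tau=\big[\cW_\ep[d]\big]_0^\tau+\int_0^\tau\!\!\int_\Omega\big(\vr\vu\cdot\Ge K_\ep r+d\,K_\ep\partial_tr\big).
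\]
Next, $\vr(x)\vr(y)-d(x)d(y)=\vr(x)r(y)+r(x)d(y)$. Since $r$ is bounded and $\ep>0$, the symmetrization can be undone in these two terms:
\begin{equation}\label{GG}
\cG_\ep[\vr;\vp]=\cG_\ep[d;\vp]+\int_\Omega\vp\cdot\big(\vr\Ge K_\ep r+r\Ge K_\ep d\big).
\end{equation}
By \eqref{t1}, $\int_\Omega r\vU\cdot\Ge K_\ep d=\int_\Omega d\,K_\ep\partial_tr$. Finally, $[\int_\Omega\vr F_\ep]_0^\tau=\int_0^\tau\int_\Omega\vr\vu\cdot\Ge F_\ep$. Together these identities give \eqref{FF}.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{p2}

\subsection{Preliminaries}

Fix a compact rectangle in $(0,\infty)^2$ whose interior contains the range of $(r,\Theta)$. The \emph{essential} set consists of the points where $(\vr,\vt)$ lies in this rectangle, and the \emph{residual} set is its complement. We have
\begin{equation}\label{co}
\cE\ge c\begin{cases}d^2+(\vt-\Theta)^2&\text{on the essential set},\\ 1+\vr^\gamma+\vt^4&\text{on the residual set};\end{cases}
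\end{equation}
see \cite[Lemma 5.1]{FEINOV} and \cite[Lemma 4.2]{DCNP}.

By \eqref{g1} and \eqref{co}, there is $C_*$, independent of $\ep$, such that $\cI\le1$ implies $\cW_\ep[\vr]\le C_*$. We take $\delta_0\le1$. The function $t\mapsto\cW_\ep[\vr(t)]$ is continuous by Lemma \ref{L1}. Let $\tau_\ep>0$ be the first time at which it equals $C_*+1$, and let $\tau_\ep=T$ if there is no such time.

On $(0,\tau_\ep)$, \eqref{w4} and \eqref{th1} give $\cI\le C$. By \eqref{co} and \eqref{th1}, it follows that on this interval
\begin{equation}\label{co2}
\|d\|_m^2+\|\vr(s-\tilde s)\|_{4/3}^2+\|\vr\vu-r\vU\|_1^2\le C\cI .
\end{equation}
Moreover, Taylor's formula on the essential set and \eqref{th1} on the residual set give, pointwise,
\begin{equation}\label{co3}
|R_p|+|R_s|+|\vt-\Theta|^2\le C\cE .
\end{equation}
In the next two subsections $\tau<\tau_\ep$, and $\delta>0$ is arbitrary.

\subsection{Estimates of the remainder}

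Since $\frac1m+\frac16+\frac1{12}\le1$, H\"older's inequality and \eqref{co2}, \eqref{co3} give
\begin{equation}\label{e1}
\int_\Omega|R|\le\delta\|\vv\|_{1,\ep}^2+C_\delta\big(1+\|\partial_t\Theta\|_\infty+\|\vV\|_{W^{2,12}}^2\big)\cI .
\end{equation}

We turn to \eqref{FF}. By \eqref{g1}, $|\cG_\ep[d;\vU]|\le C\cI$ and $|\cW_\ep[d(0)]|\le C\cI(0)$.

The term $\lambda\cW_\ep[d(\tau)]$ is also $O(\cI(\tau))$, but the constant is not small. We split its kernel by a smooth cut-off in $|x_h-y_h|$. By \eqref{g2} and \eqref{co2}, we can choose the cut-off, independently of $\ep$, so that the near part is at most $\frac12\cI(\tau)$. The far kernel $k(x,y)$ is smooth and symmetric, and $k$ and $\Ge k$ are bounded uniformly in $\ep$. The two continuity equations give
\begin{align*}
\Big|\frac{\rm d}{{\rm d}t}\iint k(x,y)\,d(x)d(y)\Big|
&=2\Big|\iint(\vr\vu-r\vU)(x)\cdot\nabla_{\ep,x}k(x,y)\,d(y)\Big|\\
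&\le C\|\vr\vu-r\vU\|_1\|d\|_1\le C\cI .
\end{align*}
Hence
\begin{equation}\label{e2}
\lambda\cW_\ep[d(\tau)]\le\frac12\cI(\tau)+C\cI(0)+C\int_0^\tau\cI\,dt .
\end{equation}

By \eqref{g3} and \eqref{F}, $\|\Ge\Psi_\ep\|_{12}\le C$ and $\|\Psi_\ep\|_2\le C\ep$. So the error in the potential is small, although the error in the force is not. We therefore integrate by parts:
\begin{align}
\int_\Omega\vr\vv\cdot\Ge\Psi_\ep&=\int_\Omega d\,\vv\cdot\Ge\Psi_\ep-\int_\Omega\Psi_\ep\Div_\ep(r\vv)\notag\\
&\le\delta\|\vv\|_{1,\ep}^2+C_\delta\cI+C_\delta\big(1+\|\Gh r\|_3^2\big)\|\Psi_\ep\|_2^2 .\label{e3}
\end{align}

\subsection{Dissipative terms and the upper bound}

Put
\[
\mathbb X=\tD\vv+\Big(1-\frac\vt\Theta\Big)\tD\vU,\qquad Y=\Div_\ep\vv+\Big(1-\frac\vt\Theta\Big)\Div_h\vV .
\]
A direct expansion gives
\[
D_1=\frac\Theta\vt\big(2\mu|\mathbb X|^2+\eta Y^2\big)+2(\mu-\tilde\mu)\tD\vU:\mathbb X+(\eta-\tilde\eta)Y\Div_h\vV .
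\]
By \eqref{tr}, $\mu/\vt\ge c$ and $|\mu-\tilde\mu|+|\eta-\tilde\eta|\le C|\vt-\Theta|$. So \eqref{korn} and \eqref{co3} yield
\begin{equation}\label{e4}
\int_\Omega D_1\ge c\|\vv\|_{1,\ep}^2-C\cI .
\end{equation}

The quotient $(\Theta\kappa-\vt\tilde\kappa)^2/\kappa$ is $O(|\vt-\Theta|^2)$ on the essential set and $O(1+\vt^3)$ on the residual set. Hence $D_2\ge c\kappa|\vec l\,|^2-C\cE$. Since $\Ge(\vt-\Theta)=\vt\vec l+(\vt-\Theta)\Ge\log\Theta$, we get
\begin{equation}\label{e5}
\int_\Omega D_2\ge c\big(\|\vec l\,\|_2^2+\|\Ge(\vt-\Theta)\|_2^2\big)-C\cI .
\end{equation}

Insert \eqref{e1}--\eqref{e5} into \eqref{re}, take $\delta$ small, and apply Gronwall's lemma:
\begin{multline}\label{e6}
\esssup_{(0,\tau_\ep)}\cI+\int_0^{\tau_\ep}\big(\|\vv\|_{1,\ep}^2+\|\vt-\Theta\|_{1,\ep}^2+\|\vec l\,\|_2^2\big)dt\\
\le C\Big(\cI(0)+\sup_t\|\Psi_\ep\|_2^2\Big)\le C\big(\cI(0)+\ep^2\big).
\end{multline}
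For small $\delta_0$ the right-hand side is at most $1$. Then $\cW_\ep[\vr]\le C_*$ on $[0,\tau_\ep]$, which forces $\tau_\ep=T$.

After decreasing $\delta_0$, the essential set has measure at least $|\Omega|/2$ at a.e. time. On that set $|\log(\vt/\Theta)|^2\le C\cE$. Poincar\'e's inequality gives $\|\log(\vt/\Theta)\|_2^2\le C(\|\vec l\,\|_2^2+\cI)$, and \eqref{rate} follows.

If $\lambda=0$ and \eqref{sym} holds, then
\[
\|\Psi_\ep\|_2\le\ep\sup_{z_3\le\ep}\|\partial_3F(\cdot,z_3)\|_{L^2(\omega)}=o(\ep).
\]
So \eqref{e6} gives the first assertion of (ii).

Suppose finally that \eqref{F} holds only with $q=\gamma'$. By \eqref{t2} and \eqref{cl}, we still have $F_0\in W^{1,12}(\omega)$. Testing the continuity equation with $F_0$, we can write the part of $\mathcal F$ that contains $F$ as
\[
\Big[\int_\Omega\vr(F_\ep-F_0)\Big]_0^\tau-\int_0^\tau\!\!\int_\Omega\vr\vV\cdot\Gh(F_\ep-F_0).
\]
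This is $o(1)$, uniformly in $\tau\le\tau_\ep$. The other estimates are unchanged, and (i) is proved.

\subsection{The lower bound}

Let $\cI(0)=O(\ep^2)$, and suppose that $\int_0^T\cI\,dt=o(\ep^2)$ along a sequence. We show that $\lambda=0$ and that \eqref{sym} holds.

By \eqref{rate}, $\|\vv\|_{1,\ep}=O(\ep)$ in $L^2(0,T)$. By \eqref{co2} and \eqref{co3},
\begin{equation}\label{l1}
\|d\|_{L^2L^m}+\|\vt-\Theta\|_{L^2(Q)}+\|\sqrt\vr\,\vv\|_{L^2(Q)}+\|p-\tilde p\|_{L^1(Q)}=o(\ep).
\end{equation}
Thus $d\vv=o(\ep^2)$ and $r\vv=\vr\vv-d\vv=o(\ep)$ in $L^1(Q)$. It follows that $\vv/\ep\rightharpoonup0$ in $L^2W^{1,2}$.

The difference of the two continuity equations is
\[
r\Div_\ep\vv=-\vv_h\cdot\Gh r-\partial_td-\Div_h(d\vV)-\Div_\ep(d\vv).
\]
Its right-hand side is $o(\ep)$ in $\mathcal D'(Q)$, so $\ep^{-1}\Div_\ep\vv\rightharpoonup0$ in $L^2(Q)$. Moreover,
\[
\tS_{33}-\tilde\tS_{33}=\Lambda(\Theta)\Div_\ep\vv-2\mu(\Theta)\Div_h\vv_h+O\big(|\vt-\Theta||\Ge\vu|\big).
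\]
Therefore
\begin{equation}\label{l2}
\ep^{-1}(\tS_{33}-\tilde\tS_{33})\to0\quad\text{in }\mathcal D'(Q).
\end{equation}
Also $\tS_{13},\tS_{23}\to0$ in $L^1(Q)$, because $\tilde\tS_{13}=\tilde\tS_{23}=0$.

Now take $\vp=\psi\vec e_3$ in \eqref{w2}, with $\psi\in C_c^\infty(Q)$. Since $u_3=v_3$, the inertial terms tend to zero by \eqref{l1}. As $\tilde p$ and $\tilde\tS_{33}$ do not depend on $x_3$, \eqref{l1} and \eqref{l2} give
\[
\ep^{-1}\int_Q(p-\tS_{33})\partial_3\psi\to0 .
\]
The Coriolis force has no vertical component, so only gravity remains. By \eqref{g1},
\[
\int_0^T|\cG_\ep[d;\psi\vec e_3]|\,dt\le C\ep^{-1}\int_0^T\cI\,dt\to0 .
\]
Using \eqref{GG}, \eqref{g4} and \eqref{F}, we obtain in the limit
\[
\int_Qr\Big(2\pi\lambda(1-2x_3)r+\partial_3F(x_h,0)\Big)\psi=0\quad\text{for all }\psi\in C_c^\infty(Q).
\]
Since $r>0$, the bracket vanishes. Its dependence on $x_3$ forces $\lambda=0$, and then \eqref{sym} follows. This proves \eqref{low} and completes the proof of Theorem \ref{T2}. \qed

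\end{document}
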